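\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Func}{\mathcal{F}}
\newcommand{\Will}{\mathcal{W}}
\newcommand{\Belt}{\mathcal{B}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Lagrange Multipliers for the Conformal Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A conformal immersion of a compact Riemann surface is critical for a
  geometric functional under infinitesimal conformal variations exactly when
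  it solves an Euler--Lagrange equation whose multiplier is a holomorphic
  quadratic differential. Bohle, Peters and Pinkall deduced this from the
  elliptic theory of the $\dbar$--operator. We give a self--contained proof
  that uses Cauchy's formula and a geometric series instead, and that
  produces the multiplier as a power series.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Garsia \cite{Ga} and R\"uedy \cite{Ru}, surfaces in Euclidean
3--space realize all conformal types. One can therefore prescribe the
conformal type and ask which of its realizations are in equilibrium for a
geometric energy. For the Willmore energy $\int H^2d\sigma$ these are the
constrained Willmore surfaces, see \cite{BuPP}.

Bohle, Peters and Pinkall \cite[Theorem~3]{BPP} found the Euler--Lagrange
equation of such problems for all functionals $\Func$ and all genera at once:
an immersed compact Riemann surface is critical under infinitesimal conformal
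variations if and only if the gradient of $\Func$ is the contraction of the
trace free second fundamental form with a holomorphic quadratic differential.
Later work on minimizers and on genuine conformal variations, such as that of
Kuwert and Sch\"atzle \cite{KS}, reaches this equation for the Willmore energy
by way of Teichm\"uller theory.

The derivation in \cite{BPP} is brief because it quotes two facts: the space
$H^0(K^2)$ of holomorphic quadratic differentials has finite dimension, and
its annihilator is precisely the image of $\dbar$ on smooth vector fields. The
second fact is Serre duality \cite{Se} for the tangent bundle, and it carries
the difficulty of the theorem. It is usually proved by Hodge theory, with
Sobolev spaces, Rellich's lemma and elliptic regularity \cite{GH}. Alternatively
one passes to \v Cech cohomology, proves a finiteness theorem with the help of
the open mapping theorem, and concludes by Weyl's lemma \cite{Na} or by a
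Riemann--Roch count \cite{Fo}. There is also a proof by uniformization
\cite{Ro}.

The proof below needs none of this theory. At a constrained critical point the
first variation defines a linear functional on Beltrami differentials, with no
apparent continuity. One expansion of the Cauchy kernel shows both that this
functional is bounded and that it is integration against a power series. The
power series is the multiplier.

The tools are classical. Cutting off the Cauchy kernel is the standard way to
invert $\dbar$ up to a smoothing operator, see e.g.\ \cite[Section~2]{GT}.
Splitting an operator into a part of finite rank and a small part is
E.~Schmidt's method for integral equations \cite{Sch}. Obtaining the small part
from the tail of a power series on nested discs is the idea behind the
finiteness proofs of Siegel \cite{Si} and of \cite[\S14]{Fo}. What is offered
here is their combination into a short direct proof.

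In Section~\ref{sec:setting}, we express the constraint in a complex
coordinate and check that the Euler--Lagrange equation is sufficient, as in
\cite{BPP}. In Section~\ref{sec:multiplier}, we prove that it is necessary on
compact surfaces. In Section~\ref{sec:willmore}, we apply this to the Willmore
energy. The appendix verifies the form of Cauchy's formula that is used.

\section{Variational Problems with Conformal Constraint}\label{sec:setting}

In this section we recall the setting of \cite{BPP} and write the constraint
as a $\dbar$--equation.

Let $f\colon M\to\bar M$ be a conformal immersion of a Riemann surface without
boundary into a Riemannian 3--manifold. We write $J$ for the complex
structure, $g$ for the induced metric, $\xi$ for the unit normal and $A$ for
the Weingarten operator. A ring, as in $\mathring A$, indicates the trace free
part. An infinitesimal variation
\[ \dot f=u\xi+df(X) \]
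is given by a real function $u$ and a vector field $X$, both smooth and
compactly supported. It is \emph{conformal} if $\dot J=0$. We consider any
functional $\Func$ on immersions whose first variation has the form
\[ \dot\Func=\int_M u\,\grad(\Func) \]
with a 2--form $\grad(\Func)$.

\begin{Def}
  The immersion $f$ is \emph{constrained $\Func$--critical} if $\dot\Func=0$
  for every conformal infinitesimal variation.
\end{Def}

A holomorphic coordinate $z=x+iy$ identifies tangent vectors with complex
numbers. A vector field $X$ then becomes a complex function $a$, and a
quadratic differential becomes $q=\varphi\,dz^2$. A \emph{Beltrami
differential} is a field of endomorphisms of $TM$ that anticommute with $J$.
It has the form $v\mapsto\nu\bar v$, and we denote it by its coefficient
$\nu$. Under a change of coordinate $w=w(z)$, the coefficients $a$, $\varphi$
and $\nu$ are multiplied by $w'$, $(w')^{-2}$ and $w'/\overline{w'}$. Hence the
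function $|\nu|$, the Beltrami differential $\dbar X:=a_{\bar z}$, the 1--form
$\varphi a\,dz$ and the 2--form
\[ q\nu:=\varphi\nu\,dx\wedge dy \]
are globally defined.

We denote the Beltrami differential $\mathring A$ by $\mu$. The multiplier
enters the Euler--Lagrange equation of \cite{BPP} through the 2--form
\[
  \delta^*(q)(Y,Z)=4\Re q(\mathring AJY,Z)-4\Re q(\mathring AJZ,Y).
\]
Since $\mathring AJv=-i\mu\bar v$, evaluation at $(Y,Z)=(1,i)$ gives
\begin{equation}\label{eq:deltastar}
  \delta^*(q)=8\Re(q\mu).
\end{equation}

\begin{Lem}\label{lem:constraint}
  The variation $\dot f=u\xi+df(X)$ is conformal if and only if
  $u\mu=\dbar X$.
\end{Lem}

\begin{proof}
  The first variation of the metric is
  $\dot g=-2u\,g(A\,\cdot,\cdot)+\mathcal L_Xg$. If $g=e^{2\lambda}|dz|^2$,
  this reads $\dot g=g(E\,\cdot,\cdot)$ with
  \[ E=-2uA+2\,d\lambda(X)\Id+Da+(Da)^t,\qquad Da(v)=a_zv+a_{\bar z}\bar v. \]
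  Thus $\mathring E=2(\dbar X-u\mu)$. For $S$ symmetric and positive, the
  metric $g(S\,\cdot,S\,\cdot)$ has complex structure $S^{-1}JS$.
  Differentiating at $S=\Id$ with $\dot S=\frac12E$ yields
  $\dot J=\frac12(JE-EJ)=J\mathring E$.
\end{proof}

\begin{Pro}\label{pro:sufficient}
  If $\grad(\Func)=\delta^*(q)$ for some $q\in H^0(K^2)$, then $f$ is
  constrained $\Func$--critical.
\end{Pro}

\begin{proof}
  For a conformal variation, \eqref{eq:deltastar} and
  Lemma~\ref{lem:constraint} give $\dot\Func=8\Re\int_Mq\,\dbar X$. This
  vanishes by Stokes' theorem, because $2i\,q\,\dbar X=d(\varphi a\,dz)$.
\end{proof}

\section{The Lagrange Multiplier on Compact Surfaces}\label{sec:multiplier}

In this section $M$ is compact and we prove the converse of
Proposition~\ref{pro:sufficient}. Let $\Belt$ be the complex vector space of
smooth Beltrami differentials. Its subspace $\im\dbar=\dbar\,\Gamma(TM)$ is
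complex, since $i\,\dbar X=\dbar(JX)$. We write $\nu\equiv\nu'$ if
$\nu-\nu'\in\im\dbar$, and we use the norm $\|\nu\|=\max_M|\nu|$.

By a \emph{chart} we mean a holomorphic coordinate $z$ with image $\{|z|<3\}$.
Its \emph{core} is the set $\{|z|<1\}$. Fix a function
$\chi\in C_0^\infty(\{|z|<3\})$ that equals $1$ for $|z|\le2$, and let
$c=\max|\chi_{\bar z}|$. In any chart, and for $k\geq0$, put
\[
  e_k=-\frac{\chi_{\bar z}}{\pi z^{k+1}},\qquad
  m_k(\psi)=\int_{|z|<1}z^k\psi\,dx\,dy,
\]
where $\psi$ is a continuous Beltrami differential. Each $e_k$ is supported in
$\{2\le|z|<3\}$ and extends by zero to an element of $\Belt$. Clearly
\begin{equation}\label{eq:bounds}
  \|e_k\|\le\frac c\pi\,2^{-k-1},\qquad |m_k(\psi)|\le\pi\|\psi\|.
\end{equation}

\begin{Lem}\label{lem:expansion}
  If $\psi$ is continuous and supported in the core of a chart, then
  $\sum_k m_k(\psi)e_k$ converges uniformly to an element of $\Belt$. If
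  $\psi$ is also smooth, then
  \[ \psi\equiv\sum_{k\ge0}m_k(\psi)\,e_k. \]
\end{Lem}

\begin{proof}
  Uniform convergence follows from \eqref{eq:bounds}. For $|z|>1$ the Cauchy
  transform
  \[ h(z)=\frac1\pi\int_\C\frac{\psi(w)}{z-w}\,d^2w \]
  is holomorphic and equals $\frac1\pi\sum_k m_k(\psi)z^{-k-1}$. So the series
  has the smooth sum $-\chi_{\bar z}h$. If $\psi$ is smooth, then $h$ is
  smooth with $h_{\bar z}=\psi$ by Cauchy's formula (see the appendix). The
  vector field $X$ with coefficient $\chi h$, extended by zero, then
  satisfies $\dbar X=\psi+\chi_{\bar z}h$.
\end{proof}

The next lemma is the only global step.

\begin{Lem}\label{lem:bounded}
  Every linear map $\ell\colon\Belt\to\C$ that vanishes on $\im\dbar$ is
  bounded.
\end{Lem}

\begin{proof}
  Cover $M$ by the cores of $n$ charts, with associated $e_{jk}$ and $m_{jk}$,
  and take a smooth partition of unity $\rho_1,\dots,\rho_n$ subordinate to
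  the cores. Choose $N$ with $nc\,2^{-N}\le\frac12$. For continuous $\psi$ set
  \[
    P\psi=\sum_{j}\sum_{k<N}m_{jk}(\rho_j\psi)\,e_{jk},\qquad
    R\psi=\sum_{j}\sum_{k\ge N}m_{jk}(\rho_j\psi)\,e_{jk}.
  \]
  By Lemma~\ref{lem:expansion}, $R\psi$ is smooth, and $\psi\equiv P\psi+R\psi$
  whenever $\psi$ is smooth. By \eqref{eq:bounds},
  $\|R\psi\|\le\frac12\|\psi\|$.

  Given $\nu\in\Belt$, the geometric series
  \[ \psi=\nu+R\nu+R^2\nu+\cdots \]
  converges uniformly, and $\|\psi\|\le2\|\nu\|$. Its sum satisfies
  $\psi=\nu+R\psi$ and is therefore smooth. Hence $\nu=\psi-R\psi\equiv P\psi$
  and
  \[
    |\ell(\nu)|=|\ell(P\psi)|
    \le 2\pi\|\nu\|\sum_j\sum_{k<N}|\ell(e_{jk})|.
  \]
  The last sum is finite and does not depend on $\nu$.
\end{proof}

\begin{The}[Bohle--Peters--Pinkall]\label{the:main}
  A conformal immersion $f\colon M\to\bar M$ of a compact Riemann surface is
  constrained $\Func$--critical if and only if
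  \[ \grad(\Func)=\delta^*(q) \]
  for some holomorphic quadratic differential $q\in H^0(K^2)$.
\end{The}

\begin{proof}
  One direction is Proposition~\ref{pro:sufficient}. Suppose that $f$ is
  constrained $\Func$--critical. By Lemma~\ref{lem:constraint} this says that
  \[ \ell_0(u\mu-\dbar X)=\int_Mu\,\grad(\Func) \]
  is a well defined real linear functional on a real subspace of $\Belt$.
  Extend it in any way to a real linear functional on $\Belt$, and put
  $\ell(\nu)=\ell_0(\nu)-i\ell_0(i\nu)$. Then $\ell$ is complex linear and
  vanishes on $\im\dbar$, so it is bounded by Lemma~\ref{lem:bounded}.

  In each chart define
  \begin{equation}\label{eq:multiplier}
    q=\frac18\sum_{k\ge0}\ell(e_k)\,z^k\,dz^2.
  \end{equation}
  By \eqref{eq:bounds} the series converges for $|z|<2$, so $q$ is holomorphic
  on the core. For $\nu\in\Belt$ supported in the core,
  Lemma~\ref{lem:expansion} and the boundedness of $\ell$ give
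  \begin{equation}\label{eq:represent}
    \ell(\nu)=\sum_{k\ge0}\ell(e_k)\,m_k(\nu)=8\int q\nu.
  \end{equation}
  The left hand side does not involve the chart. Hence the differentials
  \eqref{eq:multiplier} agree where two cores overlap, and they define a
  global $q\in H^0(K^2)$. Taking $\nu=u\mu$ in \eqref{eq:represent} and using
  \eqref{eq:deltastar}, we obtain
  \[ \int_Mu\,\grad(\Func)=\Re\ell(u\mu)=\int_Mu\,\delta^*(q) \]
  for every $u$ supported in a core. Thus $\grad(\Func)=\delta^*(q)$.
\end{proof}

\begin{Rem}
  The congruence $\nu\equiv P\psi$ shows that finitely many $e_{jk}$ span
  $\Belt$ modulo $\im\dbar$. Extending $\ell_0$ is therefore a matter of
  finite dimensional linear algebra. The finite cover in
  Lemma~\ref{lem:bounded} is where compactness is essential: for open
  surfaces the theorem fails, see \cite[Section~3]{BPP}.
\end{Rem}

\begin{Rem}
  The two facts quoted in \cite{BPP} come out as by--products. By
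  Stokes' theorem and \eqref{eq:represent}, the pairing $\int_Mq\nu$
  identifies $H^0(K^2)$ with the dual of the finite dimensional space
  $\Belt/\im\dbar$.
\end{Rem}

\section{Constrained Willmore Surfaces}\label{sec:willmore}

Let $\bar M$ have constant sectional curvature $\bar K$, and put
$H=\frac12\operatorname{tr}A$ and $G=\det A$. According to Weiner \cite{We},
the Willmore energy $\Will=\int_M(H^2+\bar K)\,d\sigma$ has the gradient
\[ \grad(\Will)=\bigl(\Delta H+2H(H^2-G)\bigr)\,d\sigma. \]
Constrained $\Will$--critical immersions are called \emph{constrained
Willmore}. Theorem~\ref{the:main} and Proposition~\ref{pro:sufficient} recover
their characterization in \cite[Section~4]{BPP}.

\begin{Cor}
  Let $f$ be a conformal immersion of a Riemann surface $M$ into a
  3--dimensional space form. If
  \[ \bigl(\Delta H+2H(H^2-G)\bigr)\,d\sigma=\delta^*(q) \]
  for some $q\in H^0(K^2)$, then $f$ is constrained Willmore. For compact $M$
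  the converse holds as well.
\end{Cor}

\appendix
\section*{Appendix. Cauchy's formula}

For completeness we include the textbook computation used in
Lemma~\ref{lem:expansion}. Let $\psi\in C_0^\infty(\C)$. In polar coordinates
centered at $z$, its Cauchy transform is
\[
  h(z)=-\frac1\pi\int_0^\infty\!\!\int_0^{2\pi}
  \psi(z+re^{i\theta})\,e^{-i\theta}\,d\theta\,dr.
\]
So $h$ is smooth and may be differentiated under the integral sign. By the
chain rule,
\[
  h_{\bar z}(z)=-\frac1{2\pi}\int_0^\infty\!\!\int_0^{2\pi}
  \Bigl(\partial_r+\frac ir\,\partial_\theta\Bigr)\psi(z+re^{i\theta})
  \,d\theta\,dr.
\]
The $\partial_\theta$--term integrates to zero over each circle, and the
$\partial_r$--term integrates to $-\psi(z)$ along each ray. Hence
$h_{\bar z}=\psi$.

\begin{thebibliography}{99}

\bibitem{BPP} C.~Bohle, G.~P.~Peters and U.~Pinkall, \emph{Constrained
  Willmore surfaces}, Calc.\ Var.\ Partial Differential Equations \textbf{32}
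  (2008), 263--277; arXiv:math/0411479.

\bibitem{BuPP} F.~Burstall, F.~Pedit and U.~Pinkall, \emph{Schwarzian
  derivatives and flows of surfaces}, Contemp.\ Math.\ \textbf{308} (2002),
  39--61.

\bibitem{Fo} O.~Forster, \emph{Lectures on Riemann Surfaces}, Springer, 1981.

\bibitem{Ga} A.~M.~Garsia, \emph{An imbedding of closed Riemann surfaces in
  Euclidean space}, Comment.\ Math.\ Helv.\ \textbf{35} (1961), 93--110.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic
  Geometry}, Wiley, 1978.

\bibitem{GT} C.~Guillarmou and L.~Tzou, \emph{Identification of a connection
  from Cauchy data on a Riemann surface with boundary}, Geom.\ Funct.\ Anal.\
  \textbf{21} (2011), 393--418; arXiv:1007.0760.

\bibitem{KS} E.~Kuwert and R.~Sch\"atzle, \emph{Minimizers of the Willmore
  functional under fixed conformal class}, J.~Differential Geom.\ \textbf{93}
  (2013), 471--530; arXiv:1009.6168.

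\bibitem{Na} R.~Narasimhan, \emph{Compact Riemann Surfaces}, Birkh\"auser,
  1992.

\bibitem{Ro} R.~Roy, \emph{The Serre duality theorem for Riemann surfaces},
  Internat.\ J.~Math.\ Math.\ Sci.\ \textbf{7} (1984), 397--402.

\bibitem{Ru} R.~A.~R\"uedy, \emph{Embeddings of open Riemann surfaces},
  Comment.\ Math.\ Helv.\ \textbf{46} (1971), 214--225.

\bibitem{Sch} E.~Schmidt, \emph{Zur Theorie der linearen und nichtlinearen
  Integralgleichungen.~II}, Math.\ Ann.\ \textbf{64} (1907), 161--174.

\bibitem{Se} J.-P.~Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment.\
  Math.\ Helv.\ \textbf{29} (1955), 9--26.

\bibitem{Si} C.~L.~Siegel, \emph{Meromorphe Funktionen auf kompakten
  analytischen Mannigfaltigkeiten}, Nachr.\ Akad.\ Wiss.\ G\"ottingen
  Math.-Phys.\ Kl.\ IIa (1955), 71--77.

\bibitem{We} J.~L.~Weiner, \emph{On a problem of Chen, Willmore, et al.},
  Indiana Univ.\ Math.\ J.\ \textbf{27} (1978), 19--35.

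\end{thebibliography}

\end{document}
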